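\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ep}{Erd\H{o}s-P\'osa}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{Packing and covering induced subdivisions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be the diamond, the $1$-pan, or the $2$-pan. Kwon and Raymond proved that every graph has either $k$ vertex-disjoint induced subdivisions of $H$, or a set of polynomially many vertices in $k$ that meets all such subdivisions. We give one short proof for the three graphs, using only the theorems of Menger and of Erd\H{o}s and Szekeres. It yields a hitting set of size $\Oh(k^2)$ and a polynomial-time algorithm.

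A further step, based on Mader's theorem, lowers the bound to $\Oh(k\log k)$, which is optimal. We also give short proofs of the accompanying negative results.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple unless we call them multigraphs. This paper is about the relation between packing and covering induced subgraphs. The model for such relations is the following theorem.

\begin{theorem}[Erd\H{o}s and P\'osa \cite{EP}]\label{th:ep}
A graph without $k$ vertex-disjoint cycles can be turned into a forest by deleting $\Oh(k\log k)$ vertices.
\end{theorem}

Theorem~\ref{th:ep} extends to models of any fixed planar graph as a minor \cite{RS}, with a bound of the same order \cite{CHJR}. Induced subgraphs behave differently. Kim and Kwon \cite{KK} obtained the bound $\Oh(k^2\log k)$ for induced cycles of length at least $4$, and showed that there is no bound for induced cycles of length at least $5$.

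Kwon and Raymond \cite{KR} studied the question for subdivisions of an arbitrary graph $H$. A \emph{packing} in $G$ is a family of vertex-disjoint induced subgraphs of $G$, each a subdivision of $H$. A \emph{hitting set} is a vertex set that meets every induced subdivision of $H$. Write $\nu_H(G)$ for the largest size of a packing and $\tau_H(G)$ for the smallest size of a hitting set. If $\tau_H(G)\le f(\nu_H(G))$ for all $G$, then $H$-subdivisions have the \emph{induced \ep{} property} with \emph{bounding function} $f$.\footnote{The same name is used in \cite{CMPRR} for a different property, where the packed subgraphs are pairwise non-adjacent and one deletes closed neighborhoods.}

The main theorem of \cite{KR} concerns three graphs. The \emph{diamond} is $K_4$ minus an edge. For $p\in\{1,2\}$, the \emph{$p$-pan} is a triangle with a pendant path of $p$ edges.

\begin{theorem}[Kwon and Raymond \cite{KR}]\label{th:kr}
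For each of the diamond, the $1$-pan and the $2$-pan, its subdivisions have the induced \ep{} property, and the bounding function can be taken to be a polynomial.
\end{theorem}

Their proof, the only one we know of, treats the three graphs separately. For the pans it gives the bound $\Oh(k^2\log k)$ and a polynomial-time algorithm. For the diamond it combines a packing theorem for rooted claws, a regular partition lemma and an analysis of Tutte bridges. The resulting polynomial has very large degree, and the algorithm takes time $k^{\Oh(k)}|G|^{\Oh(1)}$.

\subsection*{Our results}
We give a short proof of Theorem~\ref{th:kr}, in the following stronger form.

\begin{theorem}\label{th:main}
Let $H$ be the diamond, the $1$-pan, or the $2$-pan. Given a graph $G$, one can find in polynomial time an integer $t\ge0$, a packing of size $t$, and a hitting set of size at most $(50t)^2$. In particular, $\tau_H(G)\le(50\,\nu_H(G))^2$.
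\end{theorem}

Kwon and Raymond showed that no bounding function for these graphs is $o(k\log k)$, and asked for the right order of magnitude. Theorem~\ref{th:main} leads quickly to the answer.

\begin{theorem}\label{th:opt}
If $H$ is the diamond, the $1$-pan, or the $2$-pan, then $H$-subdivisions have a bounding function of order $\Oh(k\log k)$.
\end{theorem}

Finally, we reprove the negative counterpart of Theorem~\ref{th:kr}.

\begin{theorem}[Kwon and Raymond \cite{KR}]\label{th:neg}
The induced \ep{} property fails for $H$-subdivisions in each of these cases:
\begin{enumerate}
\item\label{n:forest} $H$ is a forest, and some component has two vertices of degree at least $3$;
\item\label{n:hole} some induced cycle of $H$ has length at least $5$;
\item\label{n:edge} some cycle of $H$ contains no neighbor of either end of some edge;
\item\label{n:three} some cycle of $H$ contains no neighbor of any of some three vertices;
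\item\label{n:bip} $H=K_{2,r}$ for some $r\ge3$;
\item\label{n:np} $H$ is non-planar.
\end{enumerate}
\end{theorem}

\subsection*{Our techniques}
We look for a single configuration, which need not be induced: a long induced path together with a connected set adjacent to three of its vertices. We call it a long fan. A long fan always contains induced subdivisions of the diamond and of the $1$-pan. After a simple reduction, the same is true for the $2$-pan.

Now take a packing of size $t$ and split it into two halves. If many disjoint paths join the halves, they form a ladder, which can be cut into $t+1$ long fans. Otherwise a small set separates the halves, and we use induction. We never need to control the chords of the ladder, and this is what removes most of the case analysis of \cite{KR}.

Several ingredients have precedents. Lemma~\ref{l:diamond} is a form of the lemma on claws in \cite{KR}, and is close to the description of graphs with no diamond contraction in \cite{KRT}. The special role of dominating vertices for the $2$-pan was noticed in \cite{KR}. Obtaining a ladder from the Erd\H{o}s-Szekeres theorem is a standard step, see \cite{BBR}. Recursing along small separators goes back to \cite{RS}, and the balanced version appears in \cite{FST}. Lemma~\ref{l:bfs} is a breadth-first search argument of the kind used in \cite{FJTW}. Our counterexamples are pared-down versions of those in \cite{KK,KR,RS}.

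\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the terminology. The whole proof of Theorem~\ref{th:main}, and hence of Theorem~\ref{th:kr}, is in Section~\ref{sec:main}. Sections~\ref{sec:opt} and~\ref{sec:neg} are supplements that prove Theorems~\ref{th:opt} and~\ref{th:neg}. Section~\ref{sec:concl} contains some remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Basics}
We write $|G|$ for the number of vertices of $G$, and we often identify a path or an induced subgraph with its vertex set. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. The set $N[X]$ consists of $X$ and the neighbors of its vertices. A vertex \emph{dominates} a set not containing it if it is adjacent to all vertices of that set. Logarithms are in base $2$.

\subsection*{Obstructions}
In Sections~\ref{sec:main} and~\ref{sec:opt}, $H$ is the diamond, the $1$-pan, or the $2$-pan. For the diamond, an \emph{obstruction} is an induced subdivision of $H$, that is, an induced subgraph formed by three internally disjoint paths with the same two ends. For the $p$-pan, an \emph{obstruction} is an induced subgraph formed by a cycle and a pendant path of exactly $p$ edges. Every induced subdivision of $H$ contains an obstruction, so it suffices to pack and hit obstructions.

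Obstructions are connected, and \emph{each can be partitioned into two induced paths}. For a pan, one part is a neighbor on the cycle of the vertex of degree $3$. For the diamond, one part consists of a vertex of degree $3$ and the interior of one of the three paths.

\subsection*{Fans}
A \emph{fan} in $G$ is a pair $(P,D)$, where $P$ is an induced path, $D$ is a connected set disjoint from $P$, and at least three vertices of $P$ have a neighbor in $D$. These vertices of $P$ are the \emph{attachments}. The fan is \emph{long} if $|P|\ge11$, and it \emph{contains} the induced subgraphs of $G[P\cup D]$. A graph is \emph{tame} if each of its long fans contains an obstruction. Induced subgraphs of tame graphs are tame.

\subsection*{General tools}
We use two textbook results. In both, the object in the conclusion can be found in polynomial time.

\begin{theorem}[Menger \cite{Menger}]
Let $A,B\subseteq V(G)$ and let $w$ be a positive integer. Either fewer than $w$ vertices meet all paths from $A$ to $B$, or there are $w$ disjoint paths from $A$ to $B$ with no internal vertex in $A\cup B$.
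\end{theorem}

\begin{theorem}[Erd\H{o}s and Szekeres \cite{ES}]
Every sequence of $s^2$ distinct numbers has a monotone subsequence of length $s$.
\end{theorem}

\section{Subdivisions of the diamond and of the pans have the induced \texorpdfstring{\ep{}}{Erdos-Posa} property}\label{sec:main}

In this section we prove Theorem~\ref{th:main}. We first reduce it to tame graphs, and then treat the three choices of $H$ together.

\subsection{Structural lemmas}

\begin{lemma}\label{l:diamond}
Every fan contains an induced subdivision of the diamond.
\end{lemma}

\begin{proof}
Let $(P,D)$ be a fan. It suffices to find in it a vertex with three neighbors on an induced path avoiding that vertex: the vertex and a minimal subpath containing three of its neighbors induce a subdivision of the diamond.

Let $a,b,c$ be three successive attachments, and let $R$ be a shortest path in $G[D]$ from a neighbor of $a$ to a neighbor of $c$. Together with the subpath of $P$ from $a$ to $c$, it forms a cycle $C$ of length at least $4$, all of whose chords are incident with $b$. If $C$ has a chord, then $b$ has three neighbors on the induced path $C-b$, and we are done. So assume that $C$ is induced.

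Some component of $G[D\setminus R]$ is adjacent to $b$, and it is also adjacent to $R$. We may therefore choose a minimal connected set $Y\subseteq D\setminus R$ with at least two neighbors on $C$. If $Y$ is a single vertex with at least three neighbors on $C$, we delete a vertex of $C$ other than three of these neighbors, and we are done. Otherwise, by minimality, $Y$ is either a vertex with exactly two neighbors on $C$, or an induced path joined to $C$ by exactly two edges, which link its two ends to distinct vertices of $C$. In both cases $C\cup Y$ induces a subdivision of the diamond.
\end{proof}

\begin{lemma}\label{l:pan}
Every long fan $(P,D)$ contains an induced subdivision of the $1$-pan. If no vertex of $D$ dominates $P$, it also contains one of the $2$-pan.
\end{lemma}

\begin{proof}
A vertex dominating $P$ induces a $1$-pan with the first, second and fourth vertices of $P$. So it suffices to prove the second statement. We may assume that $D$ is minimal such that $(P,D)$ is a fan.

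Suppose that two adjacent vertices of $P$ are not attachments, and extend them to a maximal subpath $Q$ without attachments. At least two attachments lie on the same side of $Q$. Let $b$ be the one next to $Q$, and let $a$ be the following one. A shortest path in $G[D]$ from a neighbor of $a$ to a neighbor of $b$ forms an induced cycle with the subpath of $P$ from $a$ to $b$. The two vertices of $Q$ closest to $b$ provide the pendant path.

We may now assume that every edge of $P$ contains an attachment, so there are at least five attachments. If $|D|\ge2$, then $D$ is the union of two smaller connected sets, obtained by deleting one or the other of two leaves of a spanning tree. By minimality each has at most two neighbors on $P$, a contradiction. Hence $D=\{v\}$.

As $v$ does not dominate $P$, there is an edge $xy$ of $P$ such that $v$ is adjacent to $y$ and not to $x$. Deleting $N[\{x,y\}]$ from $P$ leaves at least seven vertices in at most two subpaths. One subpath has at least four vertices, and hence two attachments. It therefore contains a path that forms an induced cycle with $v$, and $vyx$ is the required pendant path.
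\end{proof}

Thus every graph is tame when $H$ is the diamond or the $1$-pan. For the $2$-pan we need one more lemma. Call an obstruction \emph{small} if it has at most $12$ vertices.

\begin{lemma}\label{l:split}
Let $H$ be the $2$-pan, and let $G$ have no small obstruction. Let $P$ be an induced path on $11$ vertices, let $Z$ be the set of vertices dominating $P$, and let $M$ be the component of $G-Z$ containing $P$. Then every obstruction that meets $M$ is contained in $M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:pan}, a vertex outside $P\cup Z$ has at most two neighbors on $P$, since otherwise there would be a small obstruction.

We first show that every $z\in Z$ dominates $M$. If not, $M$ has an edge $xy$ such that $z$ is adjacent to $y$ and not to $x$. Then $x\notin P$. Whether or not $y\in P$, at most four vertices of $P$ lie in $N[\{x,y\}]$. They meet at most eight of the ten edges of $P$. A remaining edge induces a $2$-pan with $z,y,x$, a contradiction.

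Now suppose that an obstruction $F$ has a vertex $u\in M$ and is not contained in $M$. Being connected, $F$ meets $Z$. As $F$ is not small, its cycle has length at least $11$. So $F$ has no triangle, and it has an induced path $uvab$ starting at $u$. Since a vertex of $F$ dominates $M$, no edge of $F$ lies in $M$. Thus every edge of $F$ with one end in $M$ has its other end in $Z$, and in particular $v\in Z$. The vertices $a,b$ are not adjacent to $u$, so neither is in $Z$, and therefore neither is in $M$. It follows that they have no neighbor in $M$. Now any edge of $P$ induces a $2$-pan with $v,a,b$, a contradiction.
\end{proof}

\begin{lemma}\label{l:reduce}
Given $G$, one can find in polynomial time pairwise disjoint induced subgraphs $F_1,\dots,F_s,G_1,\dots,G_r$ such that each $F_i$ is a small obstruction, each $G_j$ is tame, and every obstruction that avoids all the $F_i$ lies in some $G_j$.
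\end{lemma}

\begin{proof}
We may assume that $H$ is the $2$-pan. Greedily remove small obstructions $F_1,\dots,F_s$ until none is left, and regard the remaining graph as a single part. While some part has an induced path on $11$ vertices and a vertex dominating it, use Lemma~\ref{l:split} to divide that part into $M$ and the rest. Both are non-empty, and no obstruction of the part meets both. The final parts are tame by Lemma~\ref{l:pan}.
\end{proof}

The next lemma is needed only for the running time.

\begin{lemma}\label{l:detect}
One can find an obstruction, if there is one, in polynomial time.
\end{lemma}

\begin{proof}
It suffices to test for existence, as we can then delete vertices for as long as an obstruction remains. For the diamond, Lemma~\ref{l:diamond} shows that an obstruction exists if and only if there is an induced path $abc$ such that a component of $G-\{a,b,c\}$ is adjacent to all of $a,b,c$. (In an obstruction, take $b$ of degree $3$ and two neighbors $a,c$ of degree $2$.) For the $p$-pan, an obstruction exists if and only if there are an induced path $x_0\dots x_p$ and two neighbors of $x_0$ outside $N[\{x_1,\dots,x_p\}]$ that are joined by a path with no internal vertex in $N[\{x_0,\dots,x_p\}]$.
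\end{proof}

\subsection{The main proof}

Let $\mathcal P$ be a packing of $t\ge1$ obstructions, and partition each member into two induced paths. List the vertices of $\mathcal P$ as $u_1,\dots,u_n$, member after member and path after path, following each path from one end to the other. For $0\le i\le n$, let
\[
A_i=\{u_1,\dots,u_i\}\quad\text{and}\quad B_i=\{u_{i+1},\dots,u_n\}.
\]

\begin{lemma}\label{l:ladder}
If $G$ is tame, then for each $i$ one can find in polynomial time either a packing of size $t+1$, or a set $S_i$ of fewer than $(33t)^2$ vertices that meets all paths from $A_i$ to $B_i$.
\end{lemma}

\begin{proof}
By Menger's theorem we may assume that there are $(33t)^2$ disjoint paths from $A_i$ to $B_i$ with no internal vertex in the list. Order them by their ends in $A_i$. By the Erd\H{o}s-Szekeres theorem, we can keep $33t$ of them whose ends in $B_i$ appear in increasing or in decreasing order. Divide these into $3t$ groups of $11$ consecutive paths. For each group, let $I$ and $J$ be the smallest intervals of the list that contain its ends in $A_i$ and in $B_i$, respectively. The $6t$ intervals are pairwise disjoint.

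The list passes from one of the $2t$ induced paths to the next in $2t-1$ places, and each place is inside at most one interval. Hence, for at least $t+1$ groups, both $I$ and $J$ are induced paths. For such a group, let $D$ consist of $J$ and the $11$ paths, without their ends in $I$. Then $(I,D)$ is a long fan. These fans are pairwise disjoint, and each contains an obstruction.
\end{proof}

\begin{proposition}\label{p:tame}
Given a tame graph $G$ and a packing $\mathcal P$ of $t\ge0$ obstructions, one can find in polynomial time either a packing of size $t+1$ or a hitting set of size at most $(50t)^2$.
\end{proposition}

\begin{proof}
We use induction on $t$. We may assume that every obstruction meets a member of $\mathcal P$, as otherwise we can add it to $\mathcal P$. This settles the case $t=0$. For $t\ge1$, we may assume that Lemma~\ref{l:ladder} returns sets $S_0,\dots,S_n$, where $S_0=S_n=\emptyset$.

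Suppose that $t=1$. Let $i$ be least such that some obstruction $F$ in $G-S_i$ meets $A_i$. The index $n$ has this property and the index $0$ does not. Let $X=S_{i-1}\cup S_i\cup\{u_i\}$, so that $|X|<2\cdot33^2<50^2$. Suppose that an obstruction $F'$ avoids $X$. By the choice of $i$ it avoids $A_{i-1}$, so it meets $B_i$. Then $F$ and $F'$ lie in different components of $G-S_i$ and form a packing of size $2$. If there is no such $F'$, then $X$ is a hitting set.

Suppose that $t\ge2$. Choose $i$ so that $A_i$ consists of $t_1=\lfloor t/2\rfloor$ members of $\mathcal P$, and $B_i$ of the other $t_2=\lceil t/2\rceil$. Let $G_1$ be induced by $A_i$ and the components of $G-S_i$ that meet $A_i$. Define $G_2$ likewise from $B_i$. These graphs are disjoint, and every obstruction that avoids $S_i$ lies in one of them. Apply the induction hypothesis to each $G_j$ with its $t_j$ members of $\mathcal P$. A larger packing in one graph, together with the members of $\mathcal P$ in the other, is a packing of size $t+1$. Otherwise we get two hitting sets. Their union with $S_i$ is a hitting set of $G$ of size at most
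\[
(33t)^2+50^2(t_1^2+t_2^2)\le\Bigl(33^2+\tfrac59\cdot50^2\Bigr)t^2\le(50t)^2.
\]

The recursion makes $\Oh(t)$ calls, and each takes polynomial time by Lemma~\ref{l:detect}. In the case $t=1$, we search for $F$ in the components of $G-S_i$ that meet $A_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Apply Lemma~\ref{l:reduce}. In each $G_j$, start from the empty packing and apply Proposition~\ref{p:tame} until it returns a hitting set. We then have a packing of some size $t_j$ in $G_j$, and a hitting set of $G_j$ of size at most $(50t_j)^2$. Adding $F_1,\dots,F_s$ gives a packing in $G$ of size $t=s+\sum_jt_j$. Adding their vertices to the hitting sets gives a hitting set of $G$ of size at most $12s+\sum_j(50t_j)^2\le(50t)^2$.
\end{proof}

\section{An optimal bounding function}\label{sec:opt}

To prove Theorem~\ref{th:opt}, we separate all members of a maximum packing from one another at once. For a family $\mathcal S$ of disjoint vertex sets, an \emph{$\mathcal S$-path} is a path whose ends lie in different members of $\mathcal S$ and whose internal vertices lie in none. We use the following well-known consequence of Mader's min-max formula.

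\begin{theorem}[Mader \cite{Mader}, see also \cite{Schrijver}]\label{th:mader}
If the maximum number of disjoint $\mathcal S$-paths is $N$, then some set of at most $2N$ vertices meets all $\mathcal S$-paths.
\end{theorem}

In a loopless multigraph $B$, a \emph{tripod} consists of a vertex $x$, a connected subgraph $K$ of $B-x$, and three edges from $x$ to $K$.

\begin{lemma}\label{l:bfs}
A loopless multigraph with $m$ vertices and more than $5m$ edges has a tripod on at most $3\log m+2$ vertices.
\end{lemma}

\begin{proof}
By repeatedly deleting vertices of degree at most $5$, we reach a non-empty subgraph of minimum degree at least $6$. In this subgraph, let $L_j$ be the set of vertices at distance $j$ from a fixed root. Let $i$ be least such that some $x\in L_i$ sends three edges to $L_0\cup\dots\cup L_i$. The last non-empty layer has this property, and $i\ge1$.

For $j\le i-2$, each vertex of $L_j$ sends at least four edges to $L_{j+1}$, and each vertex of $L_{j+1}$ sends at most two to $L_j$. So $|L_j|\ge2^j$ for all $j<i$, and counting $x$ as well gives $m\ge2^i$. Let $K$ be the union of shortest paths from the root to the other ends of three such edges at $x$. Then $K$ avoids $x$ and has at most $3i+1$ vertices.
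\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
By Lemma~\ref{l:reduce}, it suffices to prove that a tame graph $G$ with $\nu_H(G)=t\ge1$ has a hitting set of size $\Oh(t\log(t+1))$. Let $\mathcal P$ be a packing of $t$ obstructions, partitioned into $2t$ induced paths. Take a maximum family of disjoint $\mathcal P$-paths. Call them \emph{rungs}, and let $N$ be their number.

\begin{claim}
$N=\Oh(t\log(t+1))$.
\end{claim}

\begin{proof}
Assume that $N\ge1$. Cut from each of the $2t$ induced paths disjoint subpaths that contain exactly $20$ ends of rungs each, leaving at most $19$ ends over. Let $B$ be the multigraph whose vertices are these subpaths and whose edges are the rungs between them. It has no loops, maximum degree at most $20$, at most $N/10$ vertices, and at least $N-38t$ edges.

A tripod $(x,K)$ of $B$ yields a long fan $(P,D)$ of $G$. Here $P$ is the subpath $x$, and $D$ consists of the other subpaths and the rungs of the tripod, without their vertices on $P$. Disjoint tripods yield disjoint fans, so $B$ has at most $t$ disjoint tripods. Delete the vertices of a maximal family of disjoint tripods with at most $3\log N+2$ vertices each. By Lemma~\ref{l:bfs}, at most $N/2$ edges remain. Hence
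\[
N-38t-20t(3\log N+2)\le N/2.
\]
So $N\le156t+120t\log N$, which implies the claim.
\end{proof}

By Theorem~\ref{th:mader}, there is a set $X$ of at most $2N$ vertices such that no component of $G-X$ meets two members of $\mathcal P$. For $F\in\mathcal P$, let $G_F$ be induced by $F$ and the components of $G-X$ that meet $F$. This graph avoids the other $t-1$ members, so $\nu_H(G_F)=1$ by the maximality of $\mathcal P$. Theorem~\ref{th:main} gives $\tau_H(G_F)\le50^2$. Every obstruction that avoids $X$ meets some $F\in\mathcal P$, and then lies in $G_F$. Thus $\tau_H(G)\le2N+50^2t$.
\end{proof}

\section{Negative results using intersecting copies}\label{sec:neg}

In this section we prove Theorem~\ref{th:neg}. For each $n\ge2$ we build a graph containing $n$ induced subdivisions of $H$, no three of which share a vertex. Such a graph has $\tau_H\ge n/2$, so it only remains to bound $\nu_H$ independently of $n$.

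\subsection{Copies joined by edges}

\begin{proof}[Proof of items \eqref{n:forest}--\eqref{n:three}]
In case \eqref{n:forest}, let $e$ be an edge on a path between two vertices of degree at least $3$. In the other cases, let $e$ be an edge on a cycle. Replace each edge of $H$ by a path of length $3(n+|H|)$, and take $n$ disjoint copies $H_1,\dots,H_n$ of the result. In $H_i$, choose internal vertices $s_{ij}$, for $j\ne i$, on the path replacing $e$, pairwise at distance at least $3$. Identify $s_{ij}$ with $s_{ji}$. Call these vertices \emph{shared} and all others \emph{private}.

In cases \eqref{n:forest}--\eqref{n:edge}, obtain $G$ by joining every two private vertices of different copies. Then the shared vertices are pairwise non-adjacent, and a private vertex has at most one shared neighbor. In case \eqref{n:three}, where we may assume that \eqref{n:edge} fails, obtain $G$ by joining every two vertices that lie in no common copy. In all cases each $H_i$ is induced in $G$.

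\begin{claim}
Every induced subdivision $F$ of $H$ in $G$ lies in a single copy, apart from its isolated vertices.
\end{claim}

\begin{proof}
In cases \eqref{n:forest}--\eqref{n:edge}, it suffices to show that the private vertices of $F$ lie in a single copy.

Suppose that this fails in case \eqref{n:forest}. As $F$ has no triangle and no $4$-cycle, its private vertices induce a star whose center is in one copy and whose leaves are in another. Each leaf has degree at most $2$ in $F$. Each shared vertex has degree at most $1$ in $F$, since $F$ is a forest. So $F$ has at most one vertex of degree at least $3$, a contradiction.

In the other cases, it suffices to find a cycle $C$ of $F$ inside some $H_i$. Indeed, $C$ then has more than $|H|$ private vertices, so no vertex of $F$ is adjacent to all of them. This excludes from $F$ the private vertices of other copies, and in case \eqref{n:three} all vertices outside $H_i$.

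In case \eqref{n:hole}, let $C$ be an induced cycle of $F$ of length at least $5$. If its private vertices come from more than one copy, they induce a graph with disconnected complement, which must be a path on two or three vertices. The rest of $C$ then contains two adjacent shared vertices, which is impossible. So the private vertices of $C$ lie in one copy, and hence so does $C$.

In case \eqref{n:edge}, $F$ has a cycle $C$ and an edge whose ends have no neighbor on $C$. One end is private, say in $H_i$. Then all private vertices of $C$ lie in $H_i$, and hence so does $C$.

In case \eqref{n:three}, $F$ has a cycle $C$ and three pairwise non-adjacent vertices with no neighbor on $C$. Label each vertex by the set of indices of the copies containing it. Non-adjacent vertices have intersecting labels. If one of the three vertices is private in $H_i$, then $C$ lies in $H_i$. Otherwise their labels are three distinct, pairwise intersecting pairs, and every label on $C$ is another set of size at most $2$ that meets all three. This rules out three pairs of the form $\{a,b\},\{b,c\},\{a,c\}$. So the pairs have a common index $i$, every label on $C$ contains $i$, and $C$ lies in $H_i$.
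\end{proof}

In case \eqref{n:forest}, count the pairs of vertices of degree at least $3$ that are joined by a path. In the other cases, count the cycles. This number is invariant under subdivision and does not increase in subgraphs, and it drops when a shared vertex is deleted from $H_i$. By the claim, every induced subdivision of $H$ therefore contains all shared vertices of some copy. Any two copies have a shared vertex in common, so $\nu_H(G)=1$.
\end{proof}

\subsection{Copies drawn on a surface}

\begin{proof}[Proof of item \eqref{n:bip}]
Place sets $A_1,\dots,A_n,B_1,\dots,B_n$ of $r$ points each, in this order, on the boundary of a disk. Join $A_i$ to $B_i$ by $r$ disjoint chords, choosing the points so that no three chords are concurrent. Turn the ends and the crossings into vertices, and subdivide every edge twice. At each crossing, with neighbors $p,p',q,q'$ in cyclic order, add the edges $pp'$ and $qq'$. The graph is still drawn in the disk without crossings.

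Add vertices $u_i$ adjacent to $A_i$ and $v_i$ adjacent to $B_i$, called \emph{terminals}, and join all terminals with different indices. For each $i$, the vertices $u_i,v_i$ and their $r$ chords induce a subdivision of $K_{2,r}$. No vertex lies in three of these subdivisions.

Let $F$ be any induced subdivision of $K_{2,r}$. Its two vertices of degree $r$ are non-adjacent, and each has three pairwise non-adjacent neighbors. Only terminals have three such neighbors, so the two vertices are $u_i$ and $v_i$ for some $i$. Any other terminals of $F$ are adjacent to both of them. They are thus pairwise non-adjacent, and there are at most two. As $r\ge3$, $F$ contains a path in the disk from $A_i$ to $B_i$. Such paths for different indices intersect, and two subdivisions with the same index share $u_i$. Hence $\nu_H=1$.
\end{proof}

\begin{proof}[Proof of item \eqref{n:np}]
Embed $H$ in an orientable surface of some genus $g$. Superimpose $n$ copies of this drawing in general position, so that they meet only in finitely many crossings of two edges. Turn the crossings into vertices and subdivide every edge once. Each copy becomes an induced subdivision of $H$, and no vertex lies in three copies. The graph has genus at most $g$. The genus of a graph is the sum of the genera of its components \cite{BHKY}, so there are at most $g$ disjoint non-planar subgraphs. Hence $\nu_H\le g$.
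\end{proof}

\section{Concluding remarks and open problems}\label{sec:concl}

Apart from the running time, the arguments for tame graphs use three facts about obstructions: they are connected, each splits into two induced paths, and every long fan contains one. They therefore give the bound $\Oh(k\log k)$ for any family with these properties.

Induced cycles of length at least $4$ do not form such a family, since a path with a dominating vertex contains none. It would be interesting to know whether a reduction like Lemma~\ref{l:reduce} can give a short proof of the theorem of Kim and Kwon \cite{KK}. Our results also leave open the problem, posed in \cite{KR}, of characterizing the graphs whose subdivisions have the induced \ep{} property.

\begin{thebibliography}{99}

\bibitem{BHKY} J.~Battle, F.~Harary, Y.~Kodama, and J.~W.~T. Youngs. Additivity of the genus of a graph. \emph{Bull. Amer. Math. Soc.} 68 (1962), 565--568.

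\bibitem{BBR} E.~Birmel\'e, J.~A. Bondy, and B.~A. Reed. Brambles, prisms and grids. In \emph{Graph Theory in Paris}, Birkh\"auser, 2007, 37--44.

\bibitem{CHJR} W.~Cames van Batenburg, T.~Huynh, G.~Joret, and J.-F. Raymond. A tight Erd\H{o}s-P\'osa function for planar minors. \emph{Advances in Combinatorics} 2019:2.

\bibitem{CMPRR} J.~Czy\.zewska, T.~Masa\v{r}\'ik, M.~Pilipczuk, A.~Reinald, and P.~Rz\k{a}\.zewski. Induced Erd\H{o}s--P\'osa property for long holes, long thetas, and beyond. arXiv:2607.07697, 2026.

\bibitem{EP} P.~Erd\H{o}s and L.~P\'osa. On independent circuits contained in a graph. \emph{Canad. J. Math.} 17 (1965), 347--352.

\bibitem{ES} P.~Erd\H{o}s and G.~Szekeres. A combinatorial problem in geometry. \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{FJTW} S.~Fiorini, G.~Joret, D.~O. Theis, and D.~R. Wood. Small minors in dense graphs. \emph{European J. Combin.} 33 (2012), 1226--1245.

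\bibitem{FST} F.~V. Fomin, S.~Saurabh, and D.~M. Thilikos. Strengthening Erd\H{o}s--P\'osa property for minor-closed graph classes. \emph{J. Graph Theory} 66 (2011), 235--240.

\bibitem{KRT} M.~Kami\'nski, J.-F. Raymond, and T.~Trunck. Well-quasi-ordering $H$-contraction-free graphs. arXiv:1602.00733, 2016.

\bibitem{KK} E.~J. Kim and O.~Kwon. Erd\H{o}s-P\'osa property of chordless cycles and its applications. \emph{J. Combin. Theory Ser. B} 145 (2020), 65--112.

\bibitem{KR} O.~Kwon and J.-F. Raymond. Packing and covering induced subdivisions. arXiv:1803.07581, 2018.

\bibitem{Mader} W.~Mader. \"Uber die Maximalzahl kreuzungsfreier $H$-Wege. \emph{Arch. Math.} 31 (1978), 387--402.

\bibitem{Menger} K.~Menger. Zur allgemeinen Kurventheorie. \emph{Fund. Math.} 10 (1927), 96--115.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B} 41 (1986), 92--114.

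\bibitem{Schrijver} A.~Schrijver. A short proof of Mader's $\mathcal S$-paths theorem. \emph{J. Combin. Theory Ser. B} 82 (2001), 319--321.

\end{thebibliography}

\end{document}
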